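\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\mf}{\mathfrak}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}

\title[Measured quandles and locally compact groups]
{Measured quandles, generalized symmetric spaces and locally compact groups}
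\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an analogue for quandles of the theorem of Weil and Mackey
that a group with a quasi-invariant measure is locally compact.
Let $X$ be an ergodic measurable quandle on which
the transition law of some product of random symmetries is not singular.
Then, up to null sets, $X$ is a locally compact homogeneous quandle
$(T/H,\rhd_\varphi)$.
If this quandle is compactly generated,
then $T$ is a projective limit of locally compact groups.
If it is also connected, then $T$ is locally compact,
and if it is compact, then $T$ is compact.
No topology, differentiability or finiteness of dimension is assumed on $X$.

We also solve a problem of Kowalski:
a smooth quandle in which every point is an isolated fixed point
of its symmetry is a regular $s$-manifold.
\end{abstract}

\maketitle

\section{Introduction}

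\subsection{Generalized symmetric spaces and quandles}

A rack is a set with an operation $\rhd$
such that each map $s_x: y\mapsto x\rhd y$ is bijective and
\[
x\rhd(y\rhd z)=(x\rhd y)\rhd(x\rhd z).
\]
It is a quandle if also $x\rhd x=x$.
We call it transitive if the group $\Inn$ generated by the $s_x$ acts transitively.
Quandles entered knot theory through Joyce \cite{Joyce} and Matveev \cite{Matveev}.
The same identities had appeared in Loos's axioms for symmetric spaces \cite{Loos}.

The basic example comes from a group $G$, an automorphism $\varphi$
and a subgroup $H$ of the fixed group $G^\varphi$.
The operation on $G/H$ is
\[
xH\rhd_\varphi yH=x\varphi(x^{-1}y)H,
\]
and we call this quandle a weak $\varphi$-space, following \cite{Takahashi}.
Joyce showed that every transitive quandle has this form for an abstract group $G$.
When the quandle carries a geometric structure,
one wants $G$ to be a group of the same kind.
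The difficulty is that $G$ is generated by a large family of transformations,
and nothing in the axioms visibly limits its size.

Loos obtained a Lie group for symmetric spaces,
and Fedenko and Kowalski did so for regular $s$-manifolds (see \cite{Kowalski}).
Takahashi \cite{Takahashi} obtained an algebraic group
for normal quandle varieties with an open orbit in characteristic $0$.
Ishikawa \cite{Ishikawa} obtained a Lie group
for connected transitive smooth quandles.
All these results concern finite dimensional spaces
on which the operation can be differentiated.

\subsection{Measures and locally compact groups}

For groups, much less structure is enough.
By Weil's converse to the existence of Haar measure,
in the form given by Mackey \cite{Weil,Mackey},
a standard Borel group with a quasi-invariant probability measure
has a locally compact group topology.
The theorem of Gleason and Yamabe \cite{MZ} then relates it to Lie groups.

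Weil's argument uses the fact that the translations of a group
are closed under composition.
This fails for nonassociative operations.
Hudson \cite{Hudson} studied topological loops
under the assumption of an invariant uniformity.
Inou\'e \cite{Inoue1} recently considered quasi-invariant measures
on topological quasigroups,
and he points out in \cite{Inoue2} that such measures
do not by themselves supply compactness of the translation group.
We show that for quandles a measure does control the group.

\subsection{Measured quandles}

A measured quandle is a Borel quandle on a standard probability space $(X,\mu)$
whose symmetries preserve the class of $\mu$.
We call it spread out if it is ergodic and,
for some $n$ and some choice of signs, the law of
\[
(y,\ s_{x_n}^{\pm1}\cdots s_{x_1}^{\pm1}y)
\]
for independent random points $x_1,\dots,x_n,y$ is not singular to $\mu^2$.
This replaces the open orbit of \cite{Takahashi}.
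It holds for transitive smooth and $p$-adic analytic quandles,
and for many infinite dimensional ones.
Let $T$ be the closed group of transformations of $(X,\mu)$
generated by the transvections $s_xs_y^{-1}$.

\begin{theorem}[See Theorem \ref{thm_main}]
Up to null sets, a spread out measured quandle is a locally compact
weak $\varphi$-space $Q$ of the group $T$.
Suppose that the quandle $Q$ is generated by a compact subset.

(1)
The group $T$ is a projective limit of locally compact groups,
and $Q$ is a projective limit, along proper surjective maps,
of weak $\varphi$-spaces of locally compact groups.

(2)
If $Q$ is connected, then $T$ is a connected locally compact group.

(3)
If $Q$ is compact, then $T$ is compact.
\end{theorem}

The space $Q$ is compact whenever $\mu$ is invariant,
so in that case the hypotheses are purely measure theoretic.
Neither the condition on the law nor compact generation
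can be omitted (Examples \ref{ex_knot} and \ref{ex_sym}).

The theorem applies to the topological quandles of \cite{Rubinsztein}
and recovers their given topology.
A quandle is called Latin if the maps $x\mapsto x\rhd y$ are also bijective.
By a Haar measure on it we mean a nonzero $\sigma$-finite Borel measure
whose class is preserved by all left and right translations.

\begin{corollary}\label{cor_haar}
Let $X$ be a second countable locally compact Latin quandle with a Haar measure.
If $X$ is connected (resp.\ compact),
then it is isomorphic as a topological quandle
to a weak $\varphi$-space of a connected locally compact (resp.\ compact) group.
\end{corollary}

Our last result concerns smooth quandles.
Kowalski asked whether a theory of regular $s$-manifolds
can be built on the weaker assumption
that each $x$ is an isolated fixed point of $s_x$
\cite[Problem II.47]{Kowalski}.
A partial answer to the algebraic analogue is given in \cite[\S5]{Takahashi}.
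We show in Theorem \ref{thm_kowalski} that the weaker assumption
defines exactly the regular $s$-manifolds.

We set up measured racks in \S2 and construct the space $Q$ in \S3.
The main theorem is proved in \S4.
Its central step is an inequality which turns approximate compactness
of certain subsets of $L^2(Q)$ into exact compactness.
Kowalski's problem is treated in \S5, which is independent of \S\S2--4.

\section{Measured racks}

Let $(X,\mu)$ be a standard probability space, possibly with atoms.
We regard $L^1(X^m)$ as the space of finite signed measures
absolutely continuous with respect to $\mu^m$, with the total variation norm.
All $L^2$-spaces are real.

Let $A(X)$ be the group of automorphisms of $X$ preserving the class of $\mu$,
taken modulo null sets.
It acts isometrically on $L^1(X^m)$ by diagonal push-forward, and on $L^2(X)$ by
\[
U_gf=\Bigl(\frac{d(g\mu)}{d\mu}\Bigr)^{1/2}f\circ g^{-1}.
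\]
This identifies $A(X)$ with a closed subgroup of the orthogonal group
$O(L^2(X))$ in the strong topology.
So $A(X)$ is Polish.
It acts continuously on $L^1(X^m)$,
and on measurable maps with the topology of convergence in measure.
We have
\begin{equation}\label{eq_square}
g(f^2\mu)=(U_gf)^2\mu,\qquad
\|g(f^2\mu)-f^2\mu\|\le 2\|f\|\,\|U_gf-f\|.
\end{equation}

We use three standard facts about Polish groups \cite{Effros,Kechris}.
Borel homomorphisms between them are continuous.
Orbits of continuous actions on Polish spaces are Borel.
If such an action is transitive, then the space is homeomorphic
to the coset space (Effros's theorem).

\begin{definition}
A measured rack is a space $(X,\mu)$ with a Borel operation $\rhd$ such that
$(x,y)\mapsto(x,x\rhd y)$ belongs to $A(X^2)$
and the self-distributive law holds almost everywhere.
It is a measured quandle if the quandle axioms hold everywhere.

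An isomorphism is a Borel bijection between conull subsets
which preserves the measure classes and respects $\rhd$ almost everywhere.
\end{definition}

By Fubini's theorem, $x\mapsto s_x$ is a measurable map $X\to A(X)$,
defined almost everywhere.
Let $S\subseteq A(X)$ be the support of its law.
We write $G$ for the closed subgroup generated by $S$,
and $T$ for the closed subgroup generated by $SS^{-1}$.

\begin{lemma}
For each $g\in G$, we have $s_{gy}=gs_yg^{-1}$ for almost all $y$.
The subgroup $T$ is normal in $G$.
\end{lemma}
\begin{proof}
The elements $g\in A(X)$ satisfying this identity form a closed subgroup.
It contains almost every $s_x$, so it contains $G$.
It follows that $S$ is stable under conjugation by $G$.
\end{proof}

Given signs $e=(e_1,\dots,e_n)$ and $w=(x_1,\dots,x_n)\in X^n$,
put $s_w=s_{x_n}^{e_n}\cdots s_{x_1}^{e_1}$.
Let $m_e$ be the image of $\mu^{n+1}$ under
\[
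\theta: X^n\times X\to X^2;\quad (w,y)\mapsto(y,s_wy).
\]

\begin{definition}
A measured rack is spread out if $G$ acts ergodically
and some $m_e$ is not singular to $\mu^2$.
\end{definition}

For a spread out rack we fix such $e$ and $n$.

\begin{lemma}\label{lem_W}
There is a Borel set $W\subseteq X^n\times X$, invariant under $G$ up to null sets,
such that $\theta$ sends $\mu^{n+1}|_W$ to the absolutely continuous part of $m_e$.
For almost all $y$, the set $W^y=\{w\mid(w,y)\in W\}$ has positive measure.
\end{lemma}
\begin{proof}
Take a $\mu^2$-null set carrying the singular part of $m_e$,
and let $W$ be the inverse image of its complement.
Up to null sets, $W$ is the largest set on which
the image of $\mu^{n+1}$ is absolutely continuous.
It is therefore invariant, since $\theta$ is equivariant.
The set of $y$ with $\mu^n(W^y)>0$ is invariant and not null, so it is conull.
\end{proof}

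\begin{example}
A transitive smooth or $p$-adic analytic quandle
on a second countable manifold is spread out.
Indeed, countably many maps $w\mapsto s_wy$ cover it,
so one of them is somewhere submersive by Sard's theorem.
Ergodicity will follow from Proposition \ref{prop_top}.
\end{example}

\begin{example}
Let $A$ be a compact metrizable abelian group
with an automorphism $\varphi$ such that $1-\varphi$ is surjective.
For $x\rhd y=x+\varphi(y-x)$ and the Haar measure, $m_{(1)}=\mu^2$.
The shift on $(\bR/\bZ)^{\bZ}$ gives a connected infinite dimensional example.
A countable product of finite Latin quandles also has $m_{(1)}=\mu^2$.
\end{example}

\section{Orbits and locally compact models}

Let $X$ be a spread out measured rack.
The elements of $G$ are defined only up to null sets,
so we first realize them as transformations of a space.

\begin{proposition}\label{prop_model}
(1)
There are a closed subgroup $H\subseteq G$ and an element $\sigma\in G$
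commuting with $H$ such that $X$ is $G$-equivariantly isomorphic to $Q=G/H$, where
\[
s_{gH}=g\sigma g^{-1},\qquad x\rhd y=s_xy.
\]

(2)
For every $y\in Q$ there is a nonzero positive contraction
$\kappa_y: L^1(Q^n)\to L^1(Q)$, depending strongly continuously on $y$,
such that $\kappa_{gy}=g\kappa_yg^{-1}$.
For $h\ge0$, the measure $\kappa_y(h)$ is at most
the image of $h$ under $w\mapsto s_wy$.
Equality holds if $m_e$ is absolutely continuous.

(3)
If $X$ is a measured quandle, then $\sigma\in H$.
\end{proposition}
\begin{proof}
(1), (2)
Let $\kappa_y(h)$ be the image of $h|_{W^y}$ under $w\mapsto s_wy$.
By Lemma \ref{lem_W} and disintegration,
$\kappa_y$ is a nonzero positive contraction $L^1(X^n)\to L^1(X)$
for almost all $y$, and it is strongly measurable in $y$.
Let $\cZ$ be the product of the space of all contractions $L^1(X^n)\to L^1(X)$,
in the strong topology, with $G$.
It is a Polish space on which $G$ acts continuously by conjugation.
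The map $\iota(y)=(\kappa_y,s_y)$ satisfies $\iota(gy)=g\iota(y)$
almost everywhere for each $g$.

The operator $\kappa_y$ determines the nonzero measure $\lambda_y$ on $X^n\times X$ with
\[
\lambda_y(A\times B)=\kappa_y(\mu^n|_A)(B).
\]
For almost all $y$, it is carried by $\{(w,z)\mid s_w^{-1}z=y\}$,
where we fix a Borel version of $(w,z)\mapsto s_w^{-1}z$.
These sets are disjoint for different $y$,
so $\iota$ is injective on a conull set.

For $m_e$-almost all $(y,z)$, the points $\iota(y)$ and $\iota(z)$
lie in the same $G$-orbit.
The set of such pairs is analytic,
and it has positive $\mu^2$-measure because $m_e$ is not singular.
Hence some orbit has positive measure, and it is conull by ergodicity.
Call it $Q=G/H$, and give it the quotient topology,
which is Polish and has the same Borel sets.
The two coordinates of $\cZ$ give continuous equivariant maps $\kappa$ and $s$ on $Q$.
Let $\sigma$ be the value of $s$ at the base point.
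The remaining properties of $\kappa_y$ hold for almost all $y$
and are preserved by $G$, so they hold for all $y$.

(3)
The identity $y\rhd(s_wy)=s_{y\rhd w}\,y$ holds everywhere in $X$,
where $y\rhd w$ is taken coordinatewise.
For almost all $(w,y)\in W$, each operation in this identity
is evaluated at a pair where the isomorphism with $Q$ respects it.
For the pair $(y,s_wy)$ this follows from the definition of $W$.
For the other pairs it follows because the maps $(x,y)\mapsto(x,s_x^{\pm1}y)$
preserve the measure class.
Thus there are $w\in Q^n$ and $y\in Q$ with
$s_ys_wy=s_ys_ws_y^{-1}y$.
So $s_yy=y$, which gives $\sigma\in H$.
\end{proof}

We now identify $X$ with $Q$ and write $o$ for the base point.
The measure has full support, so $s(Q)$ generates a dense subgroup of $G$.
The next lemma plays the part of Steinhaus's theorem.

\begin{lemma}\label{lem_steinhaus}
Let $\mu$ be any probability measure in the given class, and let $y_0\in Q$.
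There are a neighborhood $O$ of $y_0$ and $\epsilon>0$ with the following property.
If $y\in O$ and $\mu(A)>1-\epsilon$,
then $s_wy\in A$ for some $w\in A^n$.
\end{lemma}
\begin{proof}
Put $\rho_y=\kappa_y(\mu^n)$ and $c=\|\rho_{y_0}\|>0$.
Choose $O$ so that $\|\rho_y-\rho_{y_0}\|<c/4$ on $O$.
Choose $\epsilon<c/(4n)$ so that $\mu(B)<\epsilon$ implies $\rho_{y_0}(B)<c/4$.
Then
\[
\kappa_y(\mu^n|_{A^n})(A)\ge\rho_y(A)-n\epsilon>c/4,
\]
and we apply Proposition \ref{prop_model} (2).
\end{proof}

We call $Q$ compactly generated if it is generated by a compact subset
under the operations $(x,y)\mapsto s_x^{\pm1}y$.

\begin{proposition}\label{prop_lc}
(1)
The space $Q$ is locally compact.
It is compact if the measure class contains a $G$-invariant probability measure.

(2)
The $T$-orbits are open.
If $Q$ is connected or is a quandle, then $T$ is transitive.

(3)
If $Q$ is connected and $m_e$ is absolutely continuous,
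then $Q$ is compactly generated.
\end{proposition}
\begin{proof}
(1)
Take $A$ compact in Lemma \ref{lem_steinhaus}.
Then $O$ lies in the compact set
\[
A^\sharp=\{s_w^{-1}z\mid w\in A^n,\ z\in A\}.
\]
If $\mu$ is invariant, the lemma applies also to $g^{-1}A$,
and gives $gy_0\in A^\sharp$ for every $g$.

(2)
For $y$ near $y_0$, the measures $\kappa_y(\mu^n)$ and $\kappa_{y_0}(\mu^n)$
are not mutually singular.
They are carried by the $\sigma$-compact sets $\{s_wy\}_w$ and $\{s_wy_0\}_w$.
Hence $y=s_w^{-1}s_{w'}y_0\in Ty_0$ for some $w,w'$.
Thus all orbits are open and closed.
If $\sigma\in H$, then $To=T\langle\sigma\rangle o$ is also dense.

(3)
Let $C$ be a compact set of positive measure.
Now $\kappa_y(\mu^n|_{C^n})\ne0$ for all $y$.
By the argument of (2), the group generated by $s(C)$ has open orbits.
It is therefore transitive, and $C$ generates $Q$.
\end{proof}

We shall also use words of arbitrary length.
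Let $\nu$ be a probability measure on the disjoint union,
over all finite sequences of signs, of the corresponding powers $Q^m$,
whose restriction to each piece is equivalent to $\mu^m$.
Let $p_y$ be the image of $\nu$ under $w\mapsto s_wy$.
Let $B_y$ be the set where its absolutely continuous part has positive density.

\begin{lemma}\label{lem_irred}
For every $y\in Q$, the set $B_y$ is $G$-invariant up to null sets,
and $\mu\ll p_y$.
\end{lemma}
\begin{proof}
Adding a letter to a word shows that $\int s_x^{\pm1}p_y\,d\mu(x)\ll p_y$.
So $\int s_x^{\pm1}(\mu|_{B_y})\,d\mu(x)$ is absolutely continuous
with respect to both $\mu$ and $p_y$, and is thus carried by $B_y$.
Hence almost every $s_x$ preserves $B_y$, and so does $G$.
The set $B_y$ is not null because $\kappa_y\neq0$.
By ergodicity it is conull.
\end{proof}

Finally we compare $Q$ with a topology given in advance.
In a topological rack both maps $(x,y)\mapsto s_x^{\pm1}y$ are continuous.

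\begin{proposition}\label{prop_top}
Let $X$ be a transitive, second countable, locally compact rack,
and let $\mu$ be a probability measure quasi-invariant under every $s_x$.
If some $m_e$ is not singular,
then $X$ is spread out and is isomorphic to $Q$ as a topological rack.
\end{proposition}
\begin{proof}
Define $p_y$ and $B_y$ on $X$.
The proof of the invariance of $B_y$ did not use ergodicity.
For $g\in\Inn(X)$ we have $B_{gy}=gB_y$.
In particular $B_{s_wy}=B_y$ for $\nu$-almost all $w$,
and by transitivity no $B_y$ is null.

We claim that $s_z\in G$ for every $z\in X$.
The set $X_0=\{z\mid s_z\in G\}$ is conull, so it is not empty.
It is stable under $\Inn(X)$, since this group preserves the measure class
and hence normalizes $G$.
So $X_0=X$.
It follows that all $B_y$ equal one set $B$.
If $A$ is a $G$-invariant set which is not null,
then $p_y(A)=1$ for almost all $y\in A$, so $A\supseteq B$.
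Thus $G$ is ergodic, and $\mu\ll p_y$ for all $y$.

Let $\Gamma$ be the closure of $\Inn(X)$
in the Polish group of homeomorphisms of $X$.
Each $\gamma\in\Gamma$ is a rack automorphism,
so $\gamma\mu$ is quasi-invariant under every $s_x$.
Therefore
\[
\gamma\mu\sim\int s_w(\gamma\mu)\,d\nu(w)=\int p_y\,d(\gamma\mu)(y)\gg\mu.
\]
The same holds for $\gamma^{-1}$, so $\gamma\mu\sim\mu$.
We get a homomorphism $\Gamma\to A(X)$, which is Borel and hence continuous.
Its image lies in $G$.

For every $y\in X$, define $\kappa_y(h)$ as the absolutely continuous part
of the image of $h$ under $w\mapsto s_wy$.
This agrees almost everywhere with the earlier definition.
The map $\iota$ is now everywhere defined and $\Gamma$-equivariant,
and it is injective by the argument with $\lambda_y$.
Its image is a conull $\Gamma$-orbit in $Q$.
By Lemma \ref{lem_steinhaus} with $A=\iota(X)$, the image is all of $Q$.
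So $\iota$ is a rack isomorphism,
and it is a homeomorphism by Effros's theorem for $\Gamma$.
\end{proof}

\section{Main Theorem}

\begin{theorem}\label{thm_main}
Let $X$ be a spread out measured rack.

(1)
It is isomorphic to the locally compact rack $Q=G/H$
of Proposition \ref{prop_model}.
If $X$ is a measured quandle, then
$Q=(T/(T\cap H),\rhd_\varphi)$, where $\varphi(g)=\sigma g\sigma^{-1}$.

(2)
If $Q$ is compactly generated,
then $G=\varprojlim G_j$ for a sequence of locally compact groups $G_j$
in which $G$ has dense image.
Let $H_j$ be the closure of the image of $H$.
Then $Q$ is the projective limit of the racks $Q_j=G_j/H_j$,
and the maps $\pi_j: Q\to Q_j$ are proper and surjective.

(3)
If $Q$ is compactly generated and connected,
then $T$ is a connected locally compact group acting transitively on $Q$.

(4)
If $Q$ is compact, and in particular if $\mu$ is invariant, then $T$ is compact.
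\end{theorem}

In \cite{Takahashi}, the size of the group is bounded
by finding a free orbit in a variety of tangent frames.
We look instead for invariant subspaces of $L^2(Q)$
on which a neighborhood of the identity has relatively compact orbits.
The theorem follows from the next two propositions.

\begin{proposition}\label{prop_subspaces}
Assume that $Q$ is compactly generated.
Then $L^2(Q)$ is the closed span of closed $G$-invariant subspaces $\cH$
such that the closure of the image of $G$ in $O(\cH)$ is locally compact.
\end{proposition}

\begin{proposition}\label{prop_lie}
Let $L$ be a connected Lie group without nontrivial compact normal subgroups.
Let $\varphi$ be an automorphism such that the elements $g\varphi(g)^{-1}$
generate a dense subgroup.
Let $N$ be a closed connected $\varphi$-invariant normal subgroup of codimension $d$.
If $\{g\varphi(g)^{-1}\mid g\in N\}$ is relatively compact,
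then $\dim L\le d^2+2d$.
\end{proposition}

\begin{proof}[Propositions \ref{prop_subspaces} and \ref{prop_lie}
$\Rightarrow$ Theorem \ref{thm_main}]
(1)
This follows from Propositions \ref{prop_model} and \ref{prop_lc}
and Effros's theorem.

(2)
Choose a sequence of subspaces as in Proposition \ref{prop_subspaces}
with dense span.
Let $G_j$ be the closure of the image of $G$
in the orthogonal group of the closed span of the first $j$ of them.
It is a closed subgroup of a finite product of locally compact groups.
Since $G$ is closed in $O(L^2(Q))$, we have $G=\varprojlim G_j$.
The image of $\sigma$ commutes with $H_j$,
so $Q_j$ is a rack and $\pi_j$ is a homomorphism.

Let $O$ be a relatively compact neighborhood of $o$.
For each large $j$ there is an open identity neighborhood $N\subseteq G_j$
such that $go\in O$ whenever $g\in G$ maps into $N^2$.
If $\pi_j(go)\in N\pi_j(o)$, then $gh$ maps into $N^2$ for some $h\in H$,
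because the image of $H$ is dense in $H_j$.
Thus
\[
\pi_j^{-1}(N\pi_j(o))\subseteq O.
\]
The $G$-translates of $N\pi_j(o)$ cover $Q_j$, so $\pi_j$ is proper.
It has dense image, so it is surjective.
We discard finitely many $j$.
As $O$ can be arbitrarily small, the $\pi_j$ separate points.
So $Q\to\varprojlim Q_j$ is a proper continuous bijection, hence a homeomorphism.

(3)
The connected set $\{s_xs_y^{-1}\}$ contains $1$
and generates a dense subgroup of $T$, so $T$ is connected.
It is transitive by Proposition \ref{prop_lc}.
Hence the elements $s_{go}\sigma^{-1}=g\varphi(g)^{-1}$ with $g\in T$
generate a dense subgroup.

Let $T_j$ be the closure of the image of $T$ in $G_j$.
A connected locally compact group is a projective limit of Lie groups.
It has a largest compact normal subgroup, and the quotient is a Lie group \cite{MZ}.
Let $C_j$ be this subgroup of $T_j$, and let $K_j$ be its inverse image in $T$.
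The $K_j$ are $\varphi$-invariant.
They decrease, because the image of $C_{j+1}$ in $T_j$
is compact and is normalized by a dense subgroup.

A closed subgroup of a product of Lie groups has
arbitrarily small closed normal subgroups with Lie quotient
\cite[Chapter 3]{HM}.
This applies to $T$.
Since $T_j/C_j$ has no small subgroups, $K_j$ contains one of these normal subgroups.
So $L_j=T/K_j$ is a connected Lie group.
It injects with dense image into $T_j/C_j$,
so it has no nontrivial compact normal subgroup.

The orbit $K_1o$ lies in the compact set $\pi_1^{-1}(C_1\pi_1(o))$.
Therefore the elements $g\varphi(g)^{-1}=s_{go}\sigma^{-1}$ with $g\in K_1$
lie in a compact subset of $T$.
Apply Proposition \ref{prop_lie} to $L_j$
and the identity component of $K_1/K_j$.
It bounds $\dim L_j$ in terms of $\dim L_1$.

So the surjection $L_{j+1}\to L_j$ is a covering for large $j$.
Its kernel is central, and is torsion-free because a finite central subgroup
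is compact and normal.
A nontrivial kernel would thus make the rank of the fundamental group
of $L_{j+1}$ smaller than that of $L_j$.
This can happen only finitely often,
so all $K_j$ with $j$ large equal one group $K$.
It is closed in the product of the corresponding $C_j$, so it is compact.
As $T/K$ is a Lie group, $T$ is locally compact.

(4)
The image of $s(Q)$ in $G_j$ is compact, is stable under conjugation,
and generates a dense subgroup.
So $G_j$ is compactly generated,
and its elements with relatively compact conjugacy class are dense.
In a compactly generated locally compact group
these elements form a closed subgroup \cite[Theorem 2.8]{Cornulier}.
If they form the whole group,
then the commutator subgroup is relatively compact \cite[Theorem 3.20]{GM}.
(The two results are combined in the same way in
\cite[Proposition C.3]{Hrushovski}.)
Each $s_xs_y^{-1}$ is a commutator, since $s_x$ and $s_y$ are conjugate.
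So the closed subgroup $T$ has relatively compact image in every $G_j$,
and it is compact.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_haar}]
A Latin quandle is transitive.
For a probability measure equivalent to a Haar measure,
$m_{(1)}$ is absolutely continuous.
Apply Proposition \ref{prop_top}, Proposition \ref{prop_lc} (3)
and Theorem \ref{thm_main}.
\end{proof}

We turn to Proposition \ref{prop_subspaces},
and assume that a compact set $C$ generates $Q$.

\begin{definition}
A subset $\Omega\subseteq G$ with $\Omega=\Omega^{-1}$ is called bounded
if $\Omega x$ is relatively compact for every $x\in Q$
and $\Omega\mu$ is uniformly integrable.
\end{definition}

If $\Omega$ is bounded, then $\Omega\mu^m$ is uniformly integrable for every $m$.
Approximation by bounded densities gives the same for $\Omega h$
with any $h\in L^1(Q^m)$.
In particular, boundedness depends only on the class of $\mu$.

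\begin{lemma}\label{lem_bounded}
For any probability measure $\mu$ in the class,
the set $\Omega=\{g\in G\mid\|g\mu-\mu\|<\epsilon\}$
is bounded when $\epsilon>0$ is small.
\end{lemma}
\begin{proof}
By compactness, there is $\epsilon\in(0,1/4)$ such that
the conclusion of Lemma \ref{lem_steinhaus} holds
for all $y\in C$ and all $A$ with $\mu(A)>1-3\epsilon$.
Choose a compact set $K$ with $\mu(K)>1-\epsilon$.
For $g\in\Omega$ we may take $A=K\cap g^{-1}K$.
Then each $y\in C$ satisfies
\[
gy=s_{gw}^{-1}(gs_wy)\in K^\sharp
\]
for a suitable $w\in A^n$.
So $\Omega C$ is relatively compact.
The points $x$ for which $\Omega x$ is relatively compact form a subrack,
and hence they fill $Q$.

Suppose that $\Omega\mu$ is not uniformly integrable.
Then there are $g_k\in\Omega$ and sets $E_k$
with $\mu(E_k)\to0$ and $\inf_k\mu(g_k^{-1}E_k)>0$.
By Lemma \ref{lem_irred}, $\inf_kp_y(g_k^{-1}E_k)>0$ for every $y$.
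Choose $\eta>0$ such that this infimum is at least $\eta$
on a set $Y$ with $\mu(Y)>1/2$.
For $y\in Y$,
\[
\eta\le\int 1_{E_k}(s_{g_kw}\,g_ky)\,d\nu(w).
\]
Integration over $g_ky\in g_kY$ gives
\[
\eta\,\mu(g_kY)\le\int(s_{g_kw}\mu)(E_k)\,d\nu(w).
\]
For a fixed word $w$, the elements $s_{g_kw}$ stay in a compact subset of $G$.
So the measures $s_{g_kw}\mu$ stay in a compact subset of $L^1(Q)$,
and the integrand tends to $0$.
Thus $\mu(g_kY)\to0$.
This contradicts $\mu(g_kY)\ge\mu(Y)-\epsilon>1/4$.
\end{proof}

For a bounded set $\Omega$ and $f\in L^2(Q)$,
let $q_\Omega(f)$ be the infimum of the numbers $r$ such that
finitely many balls of radius $r$ cover $\{U_gf\mid g\in\Omega\}$.
This is the Hausdorff measure of noncompactness of that set.
It is a seminorm with $q_\Omega(f)\le\|f\|$.
Its kernel $\cH_\Omega$ is the closed subspace of vectors
with relatively compact $\Omega$-orbit.

\begin{lemma}\label{lem_invariant}
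The space $\cH_\Omega$ is $G$-invariant and is closed under $f\mapsto|f|$.
\end{lemma}
\begin{proof}
We have $U_g|f|=|U_gf|$, which gives the second assertion.
For the first, use $U_gU_{s_x}^{\pm1}f=U_{s_{gx}}^{\pm1}U_gf$.
As $g$ runs through $\Omega$, the element $s_{gx}$ stays in a compact set.
So all $s_x^{\pm1}$ preserve $\cH_\Omega$, and they generate a dense subgroup.
\end{proof}

It remains to produce nonzero vectors in $\cH_\Omega$.
Write $W_w=\{y\mid(w,y)\in W\}$.
For $h\in L^1(Q^n)$, define an operator on $L^2(Q)$ by
\[
D_hf=\int U_{s_w}(1_{W_w}f)\,dh(w).
\]
By the invariance of $W$,
\begin{equation}\label{eq_D}
\|D_h\|\le\|h\|,\qquad U_gD_h=D_{gh}U_g.
\end{equation}
The following inequality takes the place of
Gleason's convolution estimate for groups \cite{Gleason}.
What matters is that its right side contains $q_\Omega(f)$ rather than $\|f\|$,
so that it can be iterated.

\begin{lemma}\label{lem_contraction}
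Let $\Omega$ be bounded, and suppose that $\|gh-h\|\le\delta$ for all $g\in\Omega$.
Then for all $f\in L^2(Q)$,
\[
q_\Omega(D_hf)\le\delta\,q_\Omega(f),\qquad
q_\Omega(D_h^*f)\le\delta\,q_\Omega(f).
\]
\end{lemma}
\begin{proof}
We first establish two compactness properties.

(a) \emph{For $v\in L^2(Q)$, the set $\{D_{gh}v\mid g\in\Omega\}$
is relatively compact.}
The map $w\mapsto U_{s_w}(1_{W_w}v)$ is bounded and measurable.
So it is a limit in measure of uniformly bounded simple functions.
Since $\Omega h$ is uniformly integrable,
their integrals against $gh$ converge uniformly in $g\in\Omega$.
For each simple function these integrals form a bounded subset
of a finite dimensional space, and (a) follows.

(b) \emph{If $B\subseteq L^2(Q)$ and $\{v^2\mid v\in B\}$ is uniformly integrable,
then $D_hB$ is relatively compact.}
We may assume $h\ge0$.
By truncation we may also assume that $|v|\le M$ for all $v\in B$.
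There is an integrable function $J\ge0$ on $W$ with
\[
\langle D_hv,v'\rangle=\int_W v(y)\,v'(s_wy)\,J(w,y)\,d\mu^{n+1}(w,y).
\]
By Lemma \ref{lem_W}, the image of $J\mu^{n+1}|_W$ under $\theta$
has a density $k\in L^1(Q^2)$.
Thus $D_hv(z)=\int k(y,z)v(y)\,d\mu(y)$.
Any sequence in $B$ has a subsequence $v_i$
converging weak$^*$ in $L^\infty(Q)$.
Then $D_hv_i$ converges almost everywhere
and is dominated by $MD_h1\in L^2(Q)$.
So it converges in $L^2(Q)$, which proves (b).

Now let $r>q_\Omega(f)$.
For $g\in\Omega$, write $U_gf=c_g+v_g$,
where $c_g$ belongs to a fixed finite set and $\|v_g\|\le r$.
By \eqref{eq_square}, the functions $v_g^2$ are uniformly integrable.
By \eqref{eq_D},
\[
U_gD_hf=D_{gh}c_g+D_hv_g+D_{gh-h}v_g.
\]
The first two terms range over relatively compact sets by (a) and (b).
The third has norm at most $\delta r$.
This proves the first inequality.

The adjoint is $D_h^*f=\int1_{W_w}U_{s_w}^{-1}f\,dh(w)$,
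and it has the transposed kernel.
So \eqref{eq_D}, (a) and (b) hold for it too,
and the same argument gives the second inequality.
\end{proof}

For $a>0$, let $V_a(h)$ be the spectral subspace of $D_h^*D_h$
for the interval $[a,\infty)$.

\begin{corollary}\label{cor_spectral}
Let $\Omega$ be bounded.

(1) Every $D_h$ and every $D_h^*$ preserves $\cH_\Omega$.

(2) If $\|gh-h\|\le\delta$ on $\Omega$ and $\delta^2<a$,
then $V_a(h)\subseteq\cH_\Omega$.
\end{corollary}
\begin{proof}
(1) Take $\delta=2\|h\|$ in the lemma.

(2) For $v\in V_a(h)$ and any $m$,
write $v=(D_h^*D_h)^mv_m$ with $\|v_m\|\le a^{-m}\|v\|$.
Then $q_\Omega(v)\le(\delta^2/a)^m\|v\|$, which tends to $0$.
\end{proof}

This does not yet give a locally compact group,
because $\Omega$ need not be a neighborhood of the identity
in the topology induced from $O(\cH_\Omega)$.
To remedy this we pass to a minimal subspace.

\begin{proof}[Proof of Proposition \ref{prop_subspaces}]
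If $f$ is orthogonal to every $V_a(h)$, then $D_hf=0$ for all $h$.
Then $1_{W_w}f=0$ for almost all $w$, and $f=0$ by Lemma \ref{lem_W}.
So it suffices to place each nonzero $V=V_a(h)$ in a subspace of the required kind.
Fix $\delta>0$ with $\delta^2<a$.

Let $\cF$ be the family of bounded sets $\Omega$ with $V\subseteq\cH_\Omega$.
It is nonempty by Lemma \ref{lem_bounded} and Corollary \ref{cor_spectral}.
Put
\[
\cH=\bigcap_{\Omega\in\cF}\cH_\Omega.
\]
This is a closed $G$-invariant vector sublattice containing $V$.
Take a sequence $v_i$ dense in its unit sphere,
and let $u$ be the normalization of $\sum2^{-i}|v_i|$.
The set $\{u>0\}$ is $G$-invariant, so $u>0$ almost everywhere.
We replace $\mu$ by $u^2\mu$.
The isometry $v\mapsto v/u$ intertwines the old and new operators $U_g$ and $D_h$.
So we may assume that $1\in\cH$.
A closed sublattice containing $1$ is the space $L^2(\cY)$
for some $\sigma$-subalgebra $\cY$.

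For $v,v'\in\cH$, consider the bounded function on $Q^n$ given by
\[
\Phi_{v,v'}(w)=\langle U_{s_w}(1_{W_w}v),v'\rangle.
\]
We claim that it is $\cY^{\otimes n}$-measurable.
In $L^2(Q^n)=L^2(Q)^{\otimes n}$ we have
\[
U_g^{\otimes n}\Phi_{v,v'}=\Phi_{U_gv,U_gv'}\cdot(U_g1)^{\otimes n},
\qquad \|\Phi_{v,v'}\|_\infty\le\|v\|\,\|v'\|.
\]
Let $\Omega\in\cF$.
The vectors $v$, $v'$ and $1$ have relatively compact $\Omega$-orbits,
so $\Phi_{v,v'}$ does too.
Single out one variable, and view $\Phi_{v,v'}$ as a Hilbert--Schmidt operator
$\tau: L^2(Q^{n-1})\to L^2(Q)$.
Then
\[
U_g(\tau f)=(U_g^{\otimes n}\tau)(U_g^{\otimes(n-1)}f).
\]
A relatively compact set of Hilbert--Schmidt operators
maps a ball into a relatively compact set.
So the range of $\tau$ lies in $\cH_\Omega$.
This holds for every $\Omega\in\cF$ and every variable.
Hence $\Phi_{v,v'}\in\cH^{\otimes n}$, as claimed.

Let $h'$ be the measure whose density is the conditional expectation
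of the density of $h$ with respect to $\cY^{\otimes n}$.
The claim gives $\langle D_hv,v'\rangle=\langle D_{h'}v,v'\rangle$ for $v,v'\in\cH$.
Both operators and their adjoints preserve $\cH$,
so they agree on $\cH$.
In particular $V\subseteq V_a(h')$.

Take $\epsilon$ from Lemma \ref{lem_bounded} for the new measure $\mu$, and put
\[
\Omega'=\{g\in G\mid\|g\mu-\mu\|<\epsilon,\ \|gh'-h'\|<\delta\}.
\]
This set is bounded, and it belongs to $\cF$ by Corollary \ref{cor_spectral}.
Therefore $\cH\subseteq\cH_{\Omega'}$.
Since $\Omega'$ is symmetric, its image in $O(\cH)$ is relatively compact.

On the other hand, $1\in\cH$,
and the density of $h'$ is a difference of squares of elements of $\cH^{\otimes n}$.
By \eqref{eq_square}, applied on $Q$ and on $Q^n$,
there is an open identity neighborhood $N\subseteq O(\cH)$
such that $\Omega'$ contains every $g$ with $U_g|_{\cH}\in N$.
Thus the closure of the image of $\Omega'$ is a compact identity neighborhood
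in the closure of the image of $G$.
\end{proof}

The first part of the next proof is in the spirit of
Tits's work on automorphisms of bounded displacement \cite{Tits}.

\begin{proof}[Proof of Proposition \ref{prop_lie}]
Let $\mf l$ and $\mf n$ be the Lie algebras of $L$ and $N$.
If $\varphi$ is the identity on an ideal of $\mf l$,
then so is $\Ad(g\varphi(g)^{-1})=\Ad(g)\,\varphi\Ad(g)^{-1}\varphi^{-1}$.
Such an ideal is therefore central.

Let $R$ be the nilradical of $N$.
Its maximal torus is normal in $L$, so $R$ is simply connected.
In exponential coordinates, $g\mapsto g\varphi(g)^{-1}$
is a bounded polynomial map on $R$, hence constant.
So $\varphi$ is trivial on $R$, and $R$ is central.
It follows that the radical of $N$ is nilpotent and equals $R$.
Thus $\mf n=\mf r\oplus\mf s$, where $\mf s=[\mf n,\mf n]$ is a semisimple ideal.
It has no compact factor, so it is spanned by nilpotent elements $Z$.
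For such $Z$, the map $t\mapsto e^{t\ad Z}e^{-t\ad\varphi Z}$
is a bounded polynomial with values in $\mathrm{End}(\mf s)$,
and so $\varphi Z=Z$.
We conclude that $\varphi$ is trivial on $\mf n$ and that $\mf n$ is central.

Hence the ideal $\mf a=(1-\varphi)\mf l+[\mf l,\mf l]$
has dimension at most $d+d^2$.
The natural homomorphism from the universal cover of $L$
onto the vector group $\mf l/\mf a$ kills every $g\varphi(g)^{-1}$.
By the density assumption, the fundamental group of $L$
has dense image in $\mf l/\mf a$.
So $\dim\mf l/\mf a$ is at most the rank of this group,
which is at most the dimension of a maximal compact subgroup $K$ of $L$.
Finally, $K\cap N$ is compact and central, so it is trivial, and $\dim K\le d$.
\end{proof}

\begin{example}\label{ex_knot}
Ergodicity alone does not imply Theorem \ref{thm_main} (1).
Let $\Gamma$ be the group of a hyperbolic knot,
with meridian $m$, longitude $l$ and $P=\langle m,l\rangle$.
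Let $m$ act trivially on the Bernoulli space $Y=\{0,1\}^{\bZ}$,
and let $l$ act by the shift.
Then $X=\Gamma\times_PY$ with $[\gamma,y]\rhd z=\gamma m\gamma^{-1}z$
is an ergodic measured quandle.

An element of $\Gamma$ close enough to the identity in $A(X)$
preserves any given finite set of copies of $Y$.
So it commutes with a finite generating set of meridians,
and it is trivial because $\Gamma$ has trivial center.
Thus $G=\Gamma$ is countable, whereas $X$ has no atoms.
\end{example}

\begin{example}\label{ex_sym}
Compact generation is needed in Theorem \ref{thm_main} (2).
The transpositions of $\bN$ form a countable transitive quandle $Q$,
which is spread out, and $G$ is the full symmetric group of $\bN$.
If the conclusion of (2) held, then $Q=Q_j$ for large $j$, since $Q$ is discrete.
So $G$ would be a continuous image of the $\sigma$-compact group $G_j$.
But $G$ is not $\sigma$-compact.
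\end{example}

\section{Isolated fixed points and Kowalski's problem}

A smooth quandle is a quandle on a second countable manifold $M$
such that $(x,y)\mapsto(x,x\rhd y)$ is a diffeomorphism.
It is a regular $s$-manifold if $1-d_xs_x$ is invertible for every $x$.
Then $x$ is an isolated fixed point of $s_x$.
We prove the converse, which settles \cite[Problem II.47]{Kowalski}.

\begin{theorem}\label{thm_kowalski}
Let $M$ be a smooth quandle in which every $x$ is an isolated fixed point of $s_x$.
Then $M$ is a regular $s$-manifold.
\end{theorem}

In particular, condition (I) of \cite[\S5]{Takahashi} implies condition (T)
for nonsingular complex quandle varieties.

We use two known results.
The first is Ishikawa's theorem that a connected transitive smooth quandle
is isomorphic to a weak $\varphi$-space of a Lie group
(\cite{Ishikawa}; see \cite[Theorem 2.9]{Takahashi2}).
The second is Stefan's theorem \cite{Stefan},
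applied to a group of diffeomorphisms generated by smooth isotopies
starting at the identity.
Its orbits are connected, weakly embedded submanifolds,
and those of maximal dimension form a foliation of an open set.

\begin{lemma}\label{lem_nilpotent}
Let $\delta\ne0$ be a nilpotent derivation
of a finite dimensional real Lie algebra $\mf g$, and let $\mf h=\ker\delta$.
Then there is $Z\notin\mf h$ with $(\ad Z)^k\delta Z\in\mf h$ for all $k\ge0$.
\end{lemma}
\begin{proof}
Let $\mf i$ be the largest ideal of $\mf g$ contained in $\mf h$.
Let $\mf j$ be minimal among the $\delta$-invariant ideals
properly containing $\mf i$.
Then $\delta\mf j\ne0$, and $\mf j/\mf i$ is abelian or semisimple.
If it is abelian, or if $\delta\mf j\subseteq\mf i$,
choose $Z\in\mf j$ with $\delta Z\ne0$ and $\delta^2Z=0$.
Then $[Z,\delta Z]\in\mf i$, and $Z$ has the required property.

Otherwise $\delta$ acts on the semisimple algebra $\mf j/\mf i$
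as $\ad E$ for a nonzero nilpotent element $E$.
Since $\delta\mf i=0$, the space $\delta\mf j$ centralizes $\mf i$.
By the minimality of $\mf j$,
the centralizer of $\mf i$ in $\mf j$ maps onto $\mf j/\mf i$.
By the Jacobson--Morozov theorem, this centralizer contains an element $Z$
whose class $\bar Z$ satisfies $[\bar Z,E]=E$.
The class of $Y=\delta Z$ is $-E$.
So $Y\ne0$, $\delta Y\in\mf i$ and $[Z,Y]-Y\in\mf i$.
Applying $\delta$ to the last relation gives $\delta Y=[Z,\delta Y]=0$.
Thus $(\ad Z)^kY\in Y+\mf i\subseteq\mf h$ for all $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_kowalski}]
The components of $M$ are subquandles, so we assume that $M$ is connected.
We argue by induction on $\dim M$, the case of a point being clear.
By idempotence, the orbits of $\Inn(M)$ are those of the group
generated by the $s_xs_y^{-1}$.
This group is generated by the isotopies $s_{c(t)}s_{c(0)}^{-1}$ along smooth paths $c$.
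So each orbit is a connected smooth quandle, and it inherits the hypothesis.

(1) \emph{The theorem holds if $M$ is transitive.}
Write $M=(L/H,\rhd_\varphi)$ with base point $o$.
The points of $L^\varphi o$ are fixed by $s_o$,
so $\mf h=\ker(\varphi-1)$.
Let $\mf g\subseteq\mf l$ be the generalized eigenspace of $\varphi$ for $1$.
It is a subalgebra, and $\delta=\log(\varphi|_{\mf g})$
is a nilpotent derivation with kernel $\mf h$.

Suppose that $\delta\ne0$, and take $Z$ from the lemma.
In $\mf g\rtimes\bR\delta$ we have
$e^{t\ad Z}\delta=\delta+Y_t$ with $Y_t\in\mf h$.
As $Y_t$ commutes with $\delta$, exponentiation gives
$g^{-1}\varphi(g)=\exp Y_t\in H$ for $g=\exp(-tZ)$.
So $s_o$ fixes the curve $\exp(-tZ)o$, which has nonzero velocity at $o$.
This is a contradiction.
Hence $\mf g=\mf h$, and $1-\varphi$ is invertible on $\mf l/\mf h$.

(2) \emph{Some orbit is open.}
Otherwise, take $x$ in an orbit of maximal dimension.
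Choose a foliation chart $(u,t)$ at $x$ with plaques $t=\mathrm{const}$.
For $y$ near $x$ and a short path $c$ from $y$ to $x$,
the path $c\rhd y$ joins $y$ to $s_xy$ inside the chart and inside one orbit.
So $s_x(u,t)=(f(u,t),t)$ near $x$.
By the induction hypothesis for the orbit of $x$,
the matrix $1-\partial f/\partial u$ is invertible at $x$.
The implicit function theorem gives a fixed point on every nearby plaque,
depending continuously on $t$.
This contradicts isolatedness.

(3) \emph{An open orbit $O$ is a regular $s$-manifold.}
By (2) applied to $O$, the group $\Inn(O)$ has an open orbit.
Since $\Inn(M)$ acts transitively on $O$ by automorphisms,
all $\Inn(O)$-orbits are open.
So $O$ is a transitive quandle, and (1) applies.

(4)
The continuous function $P(x)=\det(1-d_xs_x)$ is constant on orbits.
Differentiating $y\rhd y=y$ shows that $1-d_xs_x$
is the differential of $y\mapsto y\rhd x$ at $x$.
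So $P$ vanishes outside the open orbits, which are countable in number.
Thus $P$ takes countably many values, and it is constant since $M$ is connected.
It is nonzero by (2) and (3).
\end{proof}

In Corollary \ref{cor_haar} the measure is part of the hypothesis.
We have not proved the analogue of Haar's existence theorem.

\begin{problem}
Does every second countable locally compact Latin quandle,
with both divisions continuous, carry a Haar measure?
\end{problem}

\end{document}
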